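\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}{\langle r\rangle}
\newcommand{\cc}{\chi^{\mathrm{c}}}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{#1}}.}

\begin{document}

\title[Approximate blow up for the Zakharov system]{Approximate blow up for the energy critical\\ Zakharov system: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krieger and Schmid on approximate solutions of the 4D Zakharov system of the form
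\[
\psi_*=e^{i\alpha(t)}\lambda(t)W(\lambda(t)x)+\eta,\qquad n_*=\lambda^2(t)W^2(\lambda(t)x)+\chi,
\]
where $\alpha(t)=\alpha_0\log t$, $\lambda(t)=t^{-\frac12-\nu}$ and the error is $O(t^N)$. A single formal solution is continued outwards through the scales $\lambda^{-1}$, $t$ and $t^{1/2}$ by one lemma on regular singular points. The original statement needs a correction: we show that $\chi$ can be neither bounded nor convergent in $H^2$ as $t\to0^+$. We prove both properties after subtracting one explicit term, and we obtain the optimal statements for $\chi$ itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Zakharov system \cite{Z} couples the envelope $\psi$ of a Langmuir wave in a plasma to the fluctuation $n$ of the ion density. We study its scalar form in four dimensions,
\begin{equation}\label{Zak}
\begin{cases}
\;i\partial_t\psi+\Delta\psi=-n\psi,\\[2pt]
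\;\Box n=\Delta(|\psi|^2),
\end{cases}
\qquad \Box=-\partial_t^2+\Delta,\quad x\in\R^4,
\end{equation}
with $\psi$ complex and $n$ real. The energy space for $(\psi,n,\partial_tn)$ is $\mathcal E=\dot H^1\times L^2\times\dot H^{-1}$. The \emph{ground state}
\[
W(x)=\big(1+\tfrac{|x|^2}{8}\big)^{-1},\qquad \Delta W+W^3=0,
\]
yields the static solutions $(e^{i\alpha}\lambda W(\lambda x),\lambda^2W^2(\lambda x))$ for $\alpha\in\R$ and $\lambda>0$.

\subsection{The energy-critical Zakharov system}
For the Cauchy theory of \eqref{Zak} see \cite{BGHN,CHN}, and for the dynamics below the ground state see \cite{GN,CN}. Finite time blow up solutions were constructed by Glangetas and Merle \cite{GM} in dimension two, and recently by Yin \cite{Y} in dimension three. In dimension four, Krieger and Schmid \cite{KS1} built approximate solutions which concentrate the ground state. They completed these to exact solutions in \cite{KS2}, under spectral assumptions.

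\medskip\noindent\textbf{Our result}. We reprove the main theorem of \cite{KS1}. Put $r=|x|$, $\lambda(t)=t^{-\frac12-\nu}$, $\alpha(t)=\alpha_0\log t$ and $R=\lambda(t)r$, and write
\begin{equation}\label{form}
\begin{aligned}
\psi_*&=e^{i\alpha}\lambda\big(W(R)+g(t,R)\big)=e^{i\alpha}\lambda W(R)+\eta,\\
n_*&=\lambda^2\big(W^2(R)+h(t,R)\big)=\lambda^2W^2(R)+\chi .
\end{aligned}
\end{equation}
The \emph{errors} of a pair $(\psi,n)$ are $e_\psi=i\partial_t\psi+\Delta\psi+n\psi$ and $e_n=\Box n-\Delta(|\psi|^2)$. We denote by $\cc$ the first correction of the density, defined in \eqref{chic}. It is smooth, independent of $N$, and supported in $r\le2t^2$. Let $s_\nu=2-\frac4{2\nu+1}$.

\begin{Th}\label{main}
Let $\alpha_0\in\R$, $\nu\ge15$, $0\le c\le1$ and $N\in\Z_+$. There is a radial pair \eqref{form} on $(0,\infty)\times\R^4$ with the following properties.
\begin{itemize}\setlength\itemsep{3pt}
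\item[(i)] For all $t>0$ we have $\|e_{\psi_*}(t)\|_{L^2_{R^3dR}}+\|e_{n_*}(t)\|_{L^2_{R^3dR}}\le C_Nt^N$.
\item[(ii)] For all $t>0$ we have $\psi_*(t)\in H^s$ if and only if $s<2\nu-c$, and $n_*(t)\in H^s$ if and only if $s<2\nu-1-c$. The norm of $(\psi_*,n_*,\partial_tn_*)(t)$ in $\mathcal E$ is finite, and it stays bounded as $t\to0^+$.
\item[(iii)] For all $t>0$,
\[
\|g(t)\|_{L^\infty}\le3\lambda^{-1},\qquad \|h(t)-\lambda^{-2}\cc(t)\|_{L^\infty}\le3\lambda^{-2},\qquad \|h(t)\|_{L^\infty}\lesssim_{\nu,|\alpha_0|}(t\lambda)^{-2}.
\]
Hence $\psi_*$ and $n_*$ blow up at $(t,r)=(0,0)$.
\item[(iv)] The compactly supported functions $\eta_0,\chi_0$ given by \eqref{rad} are both nonzero. As $t\to0^+$,
\[
\eta\to\eta_0\ \text{ in }\dot H^1\cap\dot H^2,\qquad \chi-\cc\to\chi_0\ \text{ in }H^2,\qquad \chi\to\chi_0\ \text{ in }H^s\ \text{ for all }s<s_\nu .
\]
\end{itemize}
\end{Th}

This contains every assertion of \cite[Theorem 1.1]{KS1}, with one change. There, the bound $\|h\|_{L^\infty}\lesssim\lambda^{-2}$ and the convergence of $\chi$ in $H^2$ are stated without subtracting $\cc$. We do not prove these two assertions in that form, because \emph{they fail for every approximate solution} satisfying the other assertions. The next proposition shows this. It also shows that the last statements of (iii) and (iv) are optimal.

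\begin{Prop}\label{nogo}
Let $\nu>1$. Suppose that a pair \eqref{form} satisfies $\|g(t)\|_{L^\infty}\lesssim\lambda^{-1}$ and has bounded errors in $L^2_{R^3dR}$ as $t\to0^+$. Then $\|h(t)\|_{L^2(R\le1)}$ is not $o((t\lambda)^{-2})$, and $\chi(t)$ has no limit in $H^{s_\nu}$.
\end{Prop}

\begin{Rem}
A term of size $(t\lambda)^{-2}$ in $h$ also occurs in the construction of \cite[Section 2.3]{KS1}. Unlike \cite{KS1}, we allow rational $\nu$. The exact regularity in (ii) is arranged by hand, by smoothing and then adding a small rough function, which is why any $c$ is allowed. Since $W\notin L^2$, our $\eta(t)$ is not in $L^2$, but $\nabla\eta(t)$ has the same regularity as $\nabla\psi_*(t)$. We do not reproduce the finer description of the individual corrections given in \cite{KS1}.
\end{Rem}

\subsection{Outline of the paper and notation}
The scales and the model equations are those of \cite{KS1}. The elliptic corrections in $R$ and the equation in $r/t$ go back to Krieger, Schlag and Tataru \cite{KST1,KST2}. The parabolic and remote regions, the harmonics $e^{imr^2/4t}$ and the truncation of the radiation come from Perelman \cite{P} and Ortoleva--Perelman \cite{OP}. Passing between scales by re-expansion is the classical matching principle \cite{I}. Our expansions are the polyhomogeneous ones of \cite{M}, which Kadar \cite{K1,K2} has used for approximate solutions of wave equations. The simplification lies in how these ideas are combined.

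\medskip\noindent\emph{Outline}. In Section \ref{sec:inner} we treat the scales $r\sim\lambda^{-1}$ and $r\sim t$ one after the other. Each correction then solves an ordinary differential equation, and we need neither a wave parametrix nor spaces of joint expansions in $R$ and $r/t$. To reach the next scale we use that \emph{every formal solution at a regular singular point is the expansion of a true solution}. So there are no matching conditions to solve and no powers of logarithms to count. Section \ref{sec:self} applies the same step at $r\sim t^{1/2}$. In Section \ref{sec:remote} we remove the remaining error by an iteration which uses only size estimates. Theorem \ref{main} is proved in Section \ref{sec:final}, and Proposition \ref{nogo} in the independent Section \ref{sec:nogo}. From the literature we use only Frobenius' method and classical facts on the hypergeometric and Kummer equations \cite[Chapters 5 and 7]{O}, which we state where they are needed.

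\medskip\noindent\emph{Notation}. We set
\[
p=\nu+\tfrac12,\qquad q=p-2>13,\qquad \mu=(t\lambda)^{-2}=t^{2p-2},\qquad T=t\partial_t,\qquad D=r\partial_r .
\]
Derivatives are taken in the coordinates $(t,r)$, and $\Delta=r^{-2}D(D+2)$. We write $\br=\max(r,1)$, and we fix a smooth $\theta$ with $0\le\theta\le1$, $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. With $j\ge1$ and $l\ge0$ running over the integers, let
\[
G=\{jq+\tfrac l2\},\qquad G_u=\{(2j-1)q+l\},\qquad G_n=\{2jq+l\}.
\]
A subset of $\R$ is called \emph{discrete} if it has finitely many elements below any bound. These three sets are discrete.

\section{The inner region $r\lesssim t^{3/4}$}\label{sec:inner}

With $\psi=e^{i\alpha}u$ and $S=i\partial_t-\alpha_0t^{-1}$, the system \eqref{Zak} becomes
\begin{equation}\label{sys}
\Delta u+Su+nu=0,\qquad \partial_t^2n=\Delta(n-|u|^2).
\end{equation}

\subsection{Formal solutions and their continuation}

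\begin{Def}
(a) Let $\sigma>0$, $z=r/t^\sigma$ and $\ell=\log t$. A \emph{$\sigma$-term of order} $\gamma\in\R$ is a function $t^\gamma f(z,\ell)$ with $f$ polynomial in $\ell$. A \emph{$\sigma$-series} is a formal sum of $\sigma$-terms with a discrete set of orders.

(b) A function of $z$ \emph{has an expansion} $\sum_bz^bP_b(\log z)$ at $0$ if the following holds. The $P_b$ are polynomials. For each $K$, only finitely many of the exponents $b\in\mathbb C$ have $\re b\le K$, and after subtracting their contribution the remainder and all its $z\partial_z$-derivatives are $O(z^K)$. Expansions at $\infty$ are defined through $z\mapsto1/z$.

(c) We expand a term by expanding the coefficients of the powers of $\ell$. The result is a series of \emph{monomials} $t^\kappa r^bP(\log t,\log r)$, with $P$ a polynomial. For any $\tau$, the \emph{$\tau$-order} of such a monomial is $\kappa+\tau b$.
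\end{Def}

Expansions are unique and are compatible with products, conjugation, derivatives and primitives. The orders of $\sigma$-terms add under multiplication, and $\partial_t$ and $\Delta$ lower them by $1$ and $2\sigma$. So it makes sense to say that a pair of $\sigma$-series solves \eqref{sys}. A subscript $\gamma$ denotes the term of order $\gamma$ of a series.

Consider such a solution and let $\sigma'<\sigma$. Suppose that its terms have expansions at $z=\infty$, and that the $\sigma'$-orders of all the monomials lie in a discrete set. We sort these monomials by their $\sigma'$-order. Each group is then a formal expansion at $z'=r/t^{\sigma'}=0$. The sorted series still solves \eqref{sys} formally, since each monomial in \eqref{sys} receives the same finitely many contributions as before. A \emph{continuation to the scale $\sigma'$} is a pair of $\sigma'$-series which solves \eqref{sys}, has real $n$, and whose terms have these expansions at $z'=0$.

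On $\sigma$-terms of order $\gamma$ we have $D=z\partial_z$ and $T=\gamma+\partial_\ell-\sigma z\partial_z$. After multiplication by powers of $t$ and $z$, our linear equations therefore take the form
\begin{equation}\label{ode}
\sum_{j+k\le2}c_{jk}(z)\,(z\partial_z)^j\partial_\ell^kf=F .
\end{equation}
Here $F$ and all solutions are understood to be polynomials in $\ell$. We call \eqref{ode} \emph{regular at $0$} if the $c_{jk}$ are analytic there and $c_{20}(0)\ne0$. Regularity at $\infty$ is defined in the same way.

\begin{Lemma}\label{fuchs}
Let \eqref{ode} be regular at $0$, and let $F$ have an expansion there. Then every solution near $0$ has an expansion. Conversely, every formal solution $\sum_bz^bP_b(\log z,\ell)$ with $\re b\to\infty$ is the expansion of exactly one solution. The same holds at $\infty$.
\end{Lemma}

\begin{proof}
Suppose first that nothing depends on $\ell$. Frobenius' method gives a fundamental system of functions $z^b(h_1(z)+h_2(z)\log z)$ with $h_1,h_2$ analytic. Its Wronskian is a power of $z$ times a nonvanishing analytic function. So variation of constants proves the first claim.

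For the second claim, we subtract the expansion of one solution and may assume $F=0$. Let $L_0$ be the operator with coefficients $c_{jk}(0)$. The part of a formal solution with least $\re b$ lies in $\ker L_0$, which has dimension two. Hence the formal solutions form a space of dimension at most two, and the Frobenius solutions exhaust it.

In general, \eqref{ode} is a triangular system for the coefficients of the powers of $\ell$, and we apply the above from the highest power downwards. It remains to see that a formal solution has bounded degree in $\ell$. Unless $b$ is one of the two roots of $\sum_jc_{j0}(0)b^j$, the operator $L_0$ acts on $z^bP(\log z,\ell)$ as a nonzero scalar plus derivatives of $P$. It therefore preserves the degree in $\ell$. So beyond these roots, the degree of $P_b$ in $\ell$ is bounded by the degrees of $F$ and of the earlier coefficients.
\end{proof}

\subsection{The elliptic scale $r\sim\lambda^{-1}$}

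\begin{Prop}\label{core}
The system \eqref{sys} is solved by a pair of $p$-series
\[
u=\lambda\sum_{k\ge0}\mu^kU_k(t,R),\qquad n=\lambda^2\sum_{k\ge0}\mu^kV_k(t,R),\qquad U_0=W,\quad V_0=W^2 .
\]
Here $U_k$ and $V_k$ are polynomials in $t$ whose coefficients are smooth radial functions on $\R^4$, and $V_k$ is real. They have expansions at $R=\infty$ which contain, up to logarithms, only the powers $R^{2k-2-2j}$ and $R^{2k-4-2j}$ respectively, with $j\in\Z_{\ge0}$.
\end{Prop}

\begin{proof}
Let $k\ge1$, and define $A_k$ and $B_k$ by
\[
S(\lambda\mu^{k-1}U_{k-1})=\lambda^3\mu^kA_k,\qquad \partial_t^2(\lambda^2\mu^{k-1}V_{k-1})=\lambda^4\mu^kB_k .
\]
Since $\lambda^2\mu=t^{-2}$, the functions $A_k/t$ and $B_k$ have the form stated for $U_{k-1}$ and $V_{k-1}$. Put $V_k=M_k+\sum_{j=0}^kU_j\overline{U_{k-j}}$. Then \eqref{sys} holds if
\begin{equation}\label{corerec}
\begin{aligned}
\Delta_RM_k&=B_k,\\
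\Delta_RU_k+W^2U_k+2W^2\re U_k&=-A_k-WM_k-\sum_{0<j<k}\big(WU_j\overline{U_{k-j}}+V_jU_{k-j}\big).
\end{aligned}
\end{equation}
For $M_k$, $\re U_k$ and $\operatorname{Im}U_k$ these are equations $(\Delta_R+dW^2)f=F$ with $d=0,3,1$, in which $t$ is a parameter. We take the smooth radial solutions which vanish at $R=0$.

Written as $D(D+2)f+dR^2W^2f=R^2F$, the equations are regular at $\infty$, so $f$ has an expansion. The function $R^2W^2$ is a power series in $R^{-2}$ without constant term. By comparing coefficients, each exponent of $f$ arises from $0$, or from an exponent of $R^2F$, by subtracting an even integer $\ge0$. Thus $M_k$ has even exponents $\le2k-4$ when $k\ge2$. For $k=1$ the same is true after subtracting from $M_1$ its limit at infinity, which we do before solving for $U_1$. The right side of the second equation now has even exponents $\le2k-4$. This gives the claim for $U_k$, and then for $V_k$.
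\end{proof}

The function in Theorem \ref{main} is the term $k=1$ of $n$, cut off:
\begin{equation}\label{chic}
\cc=\theta(t)\,\theta(r/t^2)\,t^{-2}V_1(t,R),\qquad V_1=M_1+2W\re U_1 .
\end{equation}
The monomials $\lambda\mu^kt^lR^{2k-2-2j}$ of $u$ have $1$-order $q+l+(2q+2)j\in G_u$. The monomials $\lambda^2\mu^kt^lR^{2k-4-2j}$ of $n$ have $1$-order $2q+l+(2q+2)j\in G_n$. So they can be sorted at the scale $1$.

\subsection{The hyperbolic scale $r\sim t$} Here $z=a=r/t$.

\begin{Prop}\label{cone}
The solution of Proposition \ref{core} has a continuation $\big(\sum_{G_u}u_\gamma,\sum_{G_n}n_\gamma\big)$ to the scale $1$. Its terms are smooth for $a\ne1$, and $u_\gamma\in C^4$, $n_\gamma\in C^3$ for all $a>0$. They have expansions at $a=\infty$ in which all monomials have $\frac12$-order in $G$.
\end{Prop}

\begin{proof}
We use induction on $\gamma$ in
\begin{equation}\label{conerec}
\Delta u_\gamma=-Su_{\gamma-1}-(nu)_{\gamma-2},\qquad \Box n_\gamma=\Delta\big((|u|^2)_\gamma\big).
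\end{equation}
The right sides contain only terms of order $<\gamma$. They vanish unless $\gamma\in G_u$ and $\gamma\in G_n$ respectively. Both equations are regular at $0$ and at $\infty$. Lemma \ref{fuchs} gives solutions near $a=0$ with the required expansions. The first equation has no singular point in $(0,\infty)$ and its right side is $C^3$, so $u_\gamma$ extends to a $C^4$ solution.

\step{The light cone} For the coefficients of $n_\gamma$, starting with the highest power of $\ell$, we have to extend solutions of
\[
(1-a^2)f''+\big(3a^{-1}+2(\gamma-1)a\big)f'-\gamma(\gamma-1)f=F,\qquad F\in C^2,
\]
across the only singular point $\xi:=a-1=0$. The Frobenius exponents there are $0$ and $\gamma+\frac32>4$. So there is a homogeneous solution $\varphi\in C^4$ near $\xi=0$ which does not vanish. Let $w$ be the product of $(f/\varphi)'$ with an integrating factor, which is $C^4$ and nonzero. The equation becomes $\xi w'-(\gamma+\frac12)w=\tilde F$ with $\tilde F\in C^2$. We cut off $\tilde F$ away from $0$. For small $\xi<0$, every solution then has the form
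\[
w(\xi)=C|\xi|^{\gamma+\frac12}-\int_1^\infty\tilde F(s\xi)\,s^{-\gamma-\frac32}\,ds .
\]
This formula defines a $C^2$ solution for both signs of $\xi$, so $f$ extends in $C^3$. We keep $n_\gamma$ real by taking real parts.

\step{The orders at infinity} The expansions at $\infty$ exist by Lemma \ref{fuchs}. Suppose that $u_\gamma$ or $n_\gamma$ has a monomial $t^\kappa r^bP$ of $\frac12$-order $\beta\notin G$, and choose one with least $\re\beta$. The operators $\Delta$ and $S$ lower the $\frac12$-order by $1$, and $\partial_t^2$ lowers it by $2$. Since $G+G\subset G$ and $G+1\subset G$, the equations \eqref{conerec} force this monomial to be annihilated by $\Delta$ in the case of $u_\gamma$, and by $\partial_t^2$ in the case of $n_\gamma$. In the first case $b\in\{0,-2\}$ and $\beta=\gamma-\frac b2$ with $\gamma\in G_u$. In the second case $\kappa\in\{0,1\}$ and $\beta=\frac{\gamma+\kappa}2$ with $\gamma\in G_n$. Either way $\beta\in G$, a contradiction.
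\end{proof}

\section{The self-similar parabolic region $t^{3/4}\lesssim r\lesssim1$}\label{sec:self}

Now $z=y=r/t^{1/2}$. Put $\phi=y^2/4=r^2/(4t)$ and $\cP=i\partial_t+\Delta$. For $m\in\Z$ we have the operator identities
\begin{align}
e^{-im\phi}\,t\cP\,e^{im\phi}&=m(1-m)\phi+i(T+mD+2m)+t\Delta,\label{idP}\\
e^{-im\phi}\,t^2\partial_t^2\,e^{im\phi}&=(T-im\phi)(T-1-im\phi),\label{idT}\\
e^{-im\phi}\,t^2\Delta\,e^{im\phi}&=-\tfrac14m^2r^2+imt(D+2)+t^2\Delta .\label{idD}
\end{align}
In a finite sum $\sum_me^{im\phi}f_m$ we call $f_m$ the $m$-th \emph{mode}.

\subsection{Continuation and asymptotics for large $y$}

\begin{Prop}\label{self}
The solution of Proposition \ref{cone} has a continuation $\big(\sum_Gu_\gamma,\sum_Gn_\gamma\big)$ to the scale $\frac12$, with smooth terms. For $y\ge1$ each term is a finite sum $\sum_me^{im\phi}f_m$, where the $f_m$ are terms with expansions at $y=\infty$. For $m\neq0$, all monomials $t^\kappa r^bP$ of $f_m$ have $\re\kappa\ge q$. The modes $m=0$ of $e^{i\alpha}u_\gamma$ and of $n_\gamma$ have the expansions
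\begin{align*}
&r^{2\gamma+2i\alpha_0}P_\gamma(\log r)+\big(\text{monomials with }\re\kappa\ge1\big),\\
&r^{2\gamma}Q_\gamma(\log r)+t\,r^{2\gamma-2}\tilde Q_\gamma(\log r)+\big(\text{monomials with }\re\kappa\ge2\big)
\end{align*}
respectively, where $P_\gamma,Q_\gamma,\tilde Q_\gamma$ are polynomials.
\end{Prop}

\begin{proof}
We use induction on $\gamma\in G$ in
\begin{equation}\label{selfrec}
t\cP(e^{i\alpha}u_\gamma)=-te^{i\alpha}(nu)_{\gamma-1},\qquad t^2\partial_t^2n_\gamma=t^2\Delta\big((n-|u|^2)_{\gamma-1}\big).
\end{equation}
The right sides vanish for $\gamma\notin G$. Both equations are regular at $y=0$ and have no singular point in $(0,\infty)$. So Lemma \ref{fuchs} gives the continuation.

\step{Existence of the expansions} Consider the finite sums $\sum e^{im\phi}f_m(y)$ in which each $f_m$ has an expansion at $\infty$. They form an algebra which is closed under conjugation and derivatives. It is also closed under primitives: for $m\ne0$ we integrate by parts repeatedly and gain $y^{-2}$ each time. The expansions of the $f_m$ are determined by the sum, because products of the operators $\partial_\phi-im$ isolate the leading part of a single mode.

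The second equation in \eqref{selfrec} has the fundamental system $y^{2\gamma},y^{2\gamma-2}$. For the first one put $s=\gamma+i\alpha_0$. Then $\cP(t^sf(i\phi))=0$ is Kummer's equation
\begin{equation}\label{kummer}
Zf''+(2-Z)f'+sf=0,\qquad Z=i\phi .
\end{equation}
It has a fundamental system with differentiable asymptotic series $Z^s(1+c_1Z^{-1}+\dots)$ and $e^ZZ^{-s-2}(1+c_1'Z^{-1}+\dots)$ as $\phi\to\infty$. The Wronskian is a multiple of $Z^{-2}e^Z$. Variation of constants, applied from the highest power of $\ell$ downwards, shows that the coefficients of $u_\gamma$ and $n_\gamma$ lie in the algebra.

\step{The exponents} By induction and \eqref{idD}, the right sides of \eqref{selfrec} have $\re\kappa\ge q$ in the modes $m\ne0$. In the mode $0$ they have $\re\kappa\ge1$ and $\re\kappa\ge2$ respectively. We compare coefficients using \eqref{idP} and \eqref{idT}. Note that $\phi$ lowers $\kappa$ by one, $T$ and $D$ preserve it, and $t\Delta$ raises it by one.

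Take a monomial with least $\re\kappa$ in a mode $m\ne0$, and suppose that $\re\kappa<q$. It must be annihilated by the leading part of the operator. This part is the multiplication by $m(1-m)\phi$ or by $-m^2\phi^2$, which is injective, except in the mode $1$ of $e^{i\alpha}u_\gamma$. There it is $i(T+D+2)$. But $\kappa+b+2=0$ and $\kappa+\frac b2=s$ give $\re\kappa=2\gamma+2>q$. So there is no such monomial. In the mode $0$, the same comparison shows that the monomials of $e^{i\alpha}u_\gamma$ with $\re\kappa<1$ are annihilated by $T$, and those of $n_\gamma$ with $\re\kappa<2$ by $T(T-1)$. This is the stated form.
\end{proof}

The next lemma is needed only to show that the radiation does not vanish.

\begin{Lemma}\label{nonzero}
We have $P_q\ne0$, and the extension across the light cone can be chosen so that $Q_q\ne0$.
\end{Lemma}

\begin{proof}
Let $\Lambda W=(1+D)W$, and let $\Psi=O(R^{-2}\log R)$ be the smooth radial solution of $\Delta_R\Psi=(D+2)W^2=2W\Lambda W$. We have
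\begin{equation}\label{B1}
B_1=p(D+2)\big(p(D+2)+1\big)W^2
\end{equation}
and $\Delta_R D=(D+2)\Delta_R$, so $M_1=p(pD+1)\Psi$. By \eqref{corerec}, $U_1(0,\cdot)$ is real and solves $(\Delta_R+3W^2)U=-WM_1$. It therefore tends to a constant $c_0$ at infinity. Since $(\Delta_R+3W^2)\Lambda W=0$ and $\Lambda W=-8R^{-2}+O(R^{-4})$, Green's formula and an integration by parts give
\[
32c_0=\int_0^\infty M_1\,\Delta_R\Psi\,R^3dR=p(p-1)\int_0^\infty(\Psi')^2R^3dR>0 .
\]
So $u$ contains the monomial $\lambda\mu c_0=c_0t^q$. It is the leading monomial of the $\frac12$-term $u_q$ at $y=0$, because all $1$-orders are $\ge q$. The equation for $u_q$ is homogeneous, so $u_q=c_0t^q\,{}_1F_1(-s;2;i\phi)$ with $s=q+i\alpha_0$. The non-oscillating part of the solution ${}_1F_1(-s;2;Z)$ of \eqref{kummer} begins with $(-Z)^s/\Gamma(s+2)$. Hence
\[
P_q=\frac{c_0\,e^{-i\pi s/2}}{4^s\,\Gamma(s+2)}\ne0 .
\]

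Next let $\gamma=2q$ and $X=1-t^2/r^2$. The equation $\Box(r^\gamma f(X))=0$ is hypergeometric, and it has the $C^3$ solution
\[
r^\gamma X_+^{\gamma+\frac32}\;{}_2F_1\big(\tfrac{\gamma+1}2,\tfrac{\gamma+3}2;\gamma+\tfrac52;X_+\big),\qquad X_+=\max(X,0).
\]
This vanishes for $a\le1$, so we may add any real multiple of it to $n_{2q}$ in the proof of Proposition \ref{cone}. The hypergeometric series has positive coefficients and converges at $X=1$. We can therefore arrange that $n_{2q}$ has a nonzero monomial $r^{2q}P$ at $a=\infty$. This monomial reappears in the $\frac12$-term $n_q$. Since $\partial_t^2n_q=0$, that term equals $r^{2q}Q_q+tr^{2q-2}\tilde Q_q$, and so $Q_q\ne0$.
\end{proof}

\subsection{The truncated approximation}
Let $J\ge24$ be a large even integer. Put $\theta_1=\theta(r/t^2)$, $\theta_2=\theta(r/t^{3/4})$ and $\theta_3=\theta(r/\delta)$. The \emph{radiation fields} are
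\begin{equation}\label{rad}
\boxed{\;\eta_0=\theta_3\sum_{\gamma\in G,\ \gamma\le J}r^{2\gamma+2i\alpha_0}P_\gamma(\log r),\qquad \chi_0=\theta_3\sum_{\gamma\in G,\ \gamma\le J}r^{2\gamma}Q_\gamma(\log r).\;}
\end{equation}
Here $\delta=\delta(J)\le\frac12$ is chosen so small that $|\eta_0|,|\chi_0|\le1$. Both functions are nonzero by Lemma \ref{nonzero}. We restrict to $0<t\le t_1:=\delta^2/4$, and we let implicit constants depend on $J$. For $\sigma=p,1,\frac12$, let $u^{[\sigma]}$ and $n^{[\sigma]}$ be the sums of the $\sigma$-terms of order $\le J$ constructed above. We define
\begin{align*}
\psi^J&=e^{i\alpha}\big(\theta_1u^{[p]}+(\theta_2-\theta_1)u^{[1]}+(\theta_3-\theta_2)u^{[1/2]}\big),\\
n^J&=\theta_1n^{[p]}+(\theta_2-\theta_1)n^{[1]}+(\theta_3-\theta_2)n^{[1/2]}.
\end{align*}

\begin{Lemma}[Estimates for $r\le2\sqrt t$]\label{glue}
For $r\le2\sqrt t$, the errors of $(\psi^J,n^J)$ are $O(t^{c_1J-c_2})$, where $c_1,c_2>0$ depend only on $\nu$. In the same region, $f=\psi^J-e^{i\alpha}\lambda W$ and $f=n^J-\lambda^2W^2-\cc$ satisfy
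\begin{equation}\label{innerbd}
|Tf|+\sum_{j\le2}(r+\lambda^{-1})^j|\nabla^jf|\lesssim t .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\sigma,\sigma'$ be neighbouring scales. Take a $\sigma$-term of order $\ge\gamma$ whose monomials, at the end facing $\sigma'$, have $\sigma'$-order $\ge\gamma'$. The $\tau$-order of a monomial is affine in $\tau$. Hence for $0\le\vartheta\le1$ the term is
\begin{equation}\label{interp}
O\big(t^{(1-\vartheta)\gamma+\vartheta\gamma'-1}\big)\qquad\text{where }r\sim t^{(1-\vartheta)\sigma+\vartheta\sigma'}.
\end{equation}
The factor $t^{-1}$ absorbs the logarithms. The same bound holds for up to three derivatives $T,D$. On the supports of the three cut-offs we need only $\vartheta\le\frac{p-2}{p-1}<1$. All monomials shared by two scales have $p$-order $\ge-2p$, and $1$-order and $\frac12$-order $\ge q$, for those two scales.

The errors of $(u^{[\sigma]},n^{[\sigma]})$ in \eqref{sys} are finite sums of $\sigma$-terms of order $\ge J-C$, where $C=C(\nu)$. Their monomials have order $\ge-C$ at the neighbouring scales. So \eqref{interp} bounds these errors by $O(t^{c_1J-c_2})$.

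In the overlaps $r\sim t^2$ and $r\sim t^{3/4}$, we replace each of the finitely many terms by its expansion, up to a remainder $O(t^J)$. A monomial whose orders at both adjacent scales are $\le J$ occurs in both truncations, and it cancels in their difference. Any other monomial has one order $>J$ and the other $\ge-2p$. So the difference of the two truncations, with two derivatives, is $O(t^{c_1J-c_2})$. The cut-offs and the nonlinear terms cost a further power of $t$ which depends only on $\nu$. This proves the first claim.

For $r\le2t^2$ we have $\mu R^2\lesssim1$. By Proposition \ref{core}, the terms $\lambda\mu^kU_k$ with $k\ge1$ and $\lambda^2\mu^kV_k$ with $k\ge2$ are then $O(t^{q-1})$. For $t^2\le r\le2\sqrt t$, the bulk terms $\lambda W$ and $\lambda^2W^2$ are $O(t^{q-2})$, and the contributions of the scales $1$ and $\frac12$ are $O(t^{q-5})$ by \eqref{interp}. These bounds persist under $T$ and $(r+\lambda^{-1})^j\nabla^j$, which proves \eqref{innerbd}.
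\end{proof}

\section{The remote region $r\gtrsim t^{1/2}$}\label{sec:remote}

Let $\Omega=\{0<t\le t_1,\ r\ge\sqrt t\}$. In $\Omega$ the errors of $(\psi^J,n^J)$ vanish to high order in $r$, and we now trade powers of $r$ for powers of $t$. Put
\[
\varrho=\min(r,1),\qquad \omega=t/\varrho^2,\qquad \zeta=1-\theta(r/\sqrt t).
\]
In $\Omega$ we have $\max(t,t/r^2)=\omega\le1$.

\begin{Def}
The space $\cW^M(j,k)$ consists of the finite sums $\sum_me^{im\phi}f_m$ on $\Omega$ such that
\[
f_0=O\big(\omega^j\varrho^M\br^{-10}\big),\qquad f_m=O\big(\omega^k\varrho^M\br^{-10}\big)\quad\text{for }m\ne0,
\]
with the same bounds for all $T,D$-derivatives of the $f_m$.
\end{Def}

Multiplication by $t$ raises $j$ and $k$ by one. From the definition and \eqref{idD} we also obtain
\begin{equation}\label{rules}
\begin{aligned}
\cW^M(0,10)\cdot\cW^{M'}(j,j+10)&\subset\br^{-10}\,\cW^{M+M'}(j,j+10),\\
t^2\Delta\,\cW^M(j,k)&\subset\br^2\,\cW^M(j+2,k).
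\end{aligned}
\end{equation}
Here a factor $\br^d$ means that all bounds in the definition are multiplied by it.

\begin{Lemma}\label{linear}
Let $f\in\cW^J(j,k)$, where $j\ge1$ and $10\le k\le J$.
\begin{itemize}
\item[(a)] There is $w\in\cW^J(j,k)$ with $t\cP w+f\in\cW^J(j+1,k+1)$.
\item[(b)] If $j\ge2$, there is $v\in\cW^J(j,k+2)$ with $t^2\Box v+f\in\cW^J(j+1,k+1)$. If $f$ is real, then $v$ can be taken real.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We extend $\zeta f_1$ by zero and define the modes of $w$ by
\[
w_0=i\int_0^1f_0(st,r)\,\frac{ds}s,\qquad w_1=i\int_0^1(\zeta f_1)(st,sr)\,s\,ds,\qquad w_m=\frac{f_m}{m(m-1)\phi}\quad(m\ne0,1).
\]
Both integrals commute with $T$ and $D$. The first preserves the bound since $j\ge1$. For the second, the weight $\omega^k\varrho^J\br^{-10}$ at $(st,sr)$ is proportional to $s^{J-k}$ while $sr\le1$, and to $s^{k-10}$ afterwards. It is therefore nondecreasing in $s$. So $w\in\cW^J(j,k)$.

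We have $iTw_0=-f_0$ and $i(T+D+2)w_1=-\zeta f_1$. By \eqref{idP}, every term left in $t\cP w+f$ carries an extra factor $t/r^2\le\omega$, except for $e^{i\phi}(1-\zeta)f_1$. That term is supported where $\omega\sim1$.

(b) We take
\[
v_0=\int_0^1(1-s)f_0(st,r)\,\frac{ds}{s^2},\qquad v_m=-\frac{f_m}{m^2\phi^2}\quad(m\ne0).
\]
Then $v\in\cW^J(j,k+2)$ and $t^2\partial_t^2v_0=f_0$. By \eqref{idT} and \eqref{idD}, every term left in $t^2\Box v+f$ carries an extra factor $t/r^2$. If $f$ is real, we replace $v$ by its real part.
\end{proof}

For $\sqrt t\le r\le1$, a monomial with $\re\kappa\ge k$ in a $\frac12$-term of order $\gamma$ is $O(\omega^kr^{2\gamma})$, up to logarithms. The logarithms are $O((\omega r)^{-\epsilon})$ for any $\epsilon>0$, and the leading monomials in Proposition \ref{self} contain no $\log t$. That proposition therefore gives
\begin{equation}\label{ext}
\begin{gathered}
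\theta_3e^{i\alpha}u_\gamma,\ \theta_3n_\gamma\in\cW^{2\gamma-1}(0,12),\\
\psi^J-\eta_0\in\cW^{24}(\tfrac12,12),\qquad n^J-\chi_0-t\chi_1\in\cW^{24}(\tfrac32,12),
\end{gathered}
\end{equation}
where $\chi_1=\theta_3\sum_{\gamma\le J}r^{2\gamma-2}\tilde Q_\gamma(\log r)$.

\begin{Prop}\label{remote}
There are $w\in\cW^J(1,10)$ and a real $v\in\cW^J(2,10)$ such that the errors of
\[
(\tilde\psi,\tilde n)=(\psi^J+\zeta w,\ n^J+\zeta v)
\]
are $O(t^{c_1J-c_2}\br^{-10})$ on $(0,t_1]\times\R^4$, where $c_1,c_2>0$ depend only on $\nu$.
\end{Prop}

\begin{proof}
For pairs $\psi,n\in\cW^0(0,10)$, consider the property
\begin{equation}\tag{$H_j$}
te_\psi\in\cW^J(j,j+10),\qquad t^2e_n\in\cW^J(j+1,j+9).
\end{equation}
The pair $(\psi^J,n^J)$ satisfies $(H_1)$. Indeed, where $\theta_3=1$, the equations \eqref{selfrec} give
\[
e_\psi=e^{i\alpha}\sum_{\gamma+\gamma'>J-1}n_\gamma u_{\gamma'},\qquad e_n=\Delta\Big(\sum_{\gamma>J-1}n_\gamma-\sum_{\gamma+\gamma'>J-1}u_\gamma\overline{u_{\gamma'}}\Big),
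\]
with $\gamma,\gamma'\le J$, and \eqref{ext} and \eqref{rules} apply. The cut-off $\theta_3$ adds terms supported in $\delta\le r\le2\delta$ which contain no time derivative. They contain at most one space derivative in $e_\psi$ and two in $e_n$. Each such derivative costs $t^{-1}$ in the modes $m\ne0$ and nothing in the mode $0$. So these terms satisfy $(H_1)$ as well.

Assume $(H_j)$ with $j<J/2$. We apply Lemma \ref{linear}(a) to $te_\psi$ and Lemma \ref{linear}(b) to $t^2e_n$. This gives $w'\in\cW^J(j,j+10)$ and a real $v'\in\cW^J(j+1,j+11)$. The errors of $(\psi+w',n+v')$, multiplied by $t$ and $t^2$, are
\[
(te_\psi+t\cP w')+t(nw'+v'\psi+v'w'),\qquad (t^2e_n+t^2\Box v')-t^2\Delta\big(2\re(\bar\psi w')+|w'|^2\big).
\]
By Lemma \ref{linear} and \eqref{rules}, they satisfy $(H_{j+1})$.

We stop at $(H_{J/2})$ and let $w,v$ be the sums of the corrections. Since $\omega^{J/2}\varrho^J=t^{J/2}$, the claim holds for $r\ge2\sqrt t$, where $\zeta=1$. For $r\le2\sqrt t$, the functions $\zeta w$, $\zeta v$ and their $T,D$-derivatives are $O(t^{J/2})$. There the claim follows from Lemma \ref{glue}.
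\end{proof}

\section{Final approximation: Proof of Theorem \ref{main}}\label{sec:final}

The $L^2_{R^3dR}$ norm is a constant times $t^{-2p}$ times the $L^2(\R^4)$ norm in $x$. We fix $J$ with $c_1J-c_2\ge N+2p$. Then $(\tilde\psi,\tilde n)$ satisfies (i) for $t\le t_1$.

\step{Step 1: Radiation and energy} Put $f_1=\tilde\psi-e^{i\alpha}\lambda W-\eta_0$ and $f_2=\tilde n-\lambda^2W^2-\cc-\chi_0$, and let $j\le2$. For $r\le2\sqrt t$, the functions $\eta_0,\chi_0,\zeta w,\zeta v$ and their $T,D$-derivatives are $O(r^{24})$. So \eqref{innerbd} gives
\[
|\nabla^jf_1|+|\nabla^jf_2|\lesssim t\,(r+\lambda^{-1})^{-j}.
\]
For $r\ge2\sqrt t$, both $\tilde\psi-\eta_0$ and $\tilde n-\chi_0$ lie in $\cW^{24}(\frac12,10)$ by \eqref{ext}. A space derivative of $e^{im\phi}$ costs $r/t$, so
\[
|\nabla^jf_1|\lesssim t^{1/2}\br^{-8}+t^pr^{-2-j},\qquad |\nabla^jf_2|\lesssim t^{1/2}\br^{-8}+t^{2p}r^{-4-j}.
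\]
It follows that, as $t\to0^+$,
\begin{equation}\label{conv}
f_1\to0\ \text{ in }\dot H^1\cap\dot H^2\cap L^\infty,\qquad f_2\to0\ \text{ in }H^2\cap L^\infty .
\end{equation}
By Proposition \ref{core}, $V_1$ and its $T,D$-derivatives decay like $R^{-2}$, up to logarithms. Hence
\begin{equation}\label{ccbd}
\|\cc\|_{L^\infty}+\|\cc\|_{H^2}\lesssim_{\nu,|\alpha_0|}t^{-2},\qquad \|\cc\|_{L^2}+\|T\cc\|_{L^2}\lesssim t^{2p-2}(1+|\log t|)^C .
\end{equation}
By interpolation, $\cc\to0$ in $H^s$ whenever $p(2-s)>2$, that is, for $s<s_\nu$.

In particular $(\tilde\psi,\tilde n)$ is bounded in $\dot H^1\times L^2$. By \eqref{innerbd} and \eqref{ext}, $\partial_t\tilde n$ equals $\partial_t(\lambda^2W^2+\cc)+O(1)$ for $r\le2\sqrt t$, and it is $O(\br^{-8})$ for $r\ge2\sqrt t$. We have $\|\partial_t(\lambda^2W^2)\|_{L^{4/3}}\lesssim t^{p-1}$, and \eqref{ccbd} controls $\partial_t\cc$. So $\partial_t\tilde n$ is bounded in $L^{4/3}\subset\dot H^{-1}$.

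\step{Step 2: Smoothing} The pair $(\tilde\psi,\tilde n)$ is $C^3$. Its $(t,x)$-derivatives of order $\le3$ are $O(t^{-C}\br^{-4})$ for some $C$, since each derivative of $e^{im\phi}$ costs at most $\br^2t^{-2}$. Take a real radial $\rho\in C_c^\infty(\R^4)$ with integral one and a large number $L$, and put
\[
(\psi^\flat,n^\flat)(t,x)=\int_{\R^4}\rho(x')\,(\tilde\psi,\tilde n)(t,x-t^Lx')\,dx' .
\]
At each time these functions belong to every $H^s$. By the mean value theorem, they differ from $(\tilde\psi,\tilde n)$ by $O(t^{L-C-2}\br^{-4})$, and the same holds for the $(t,x)$-derivatives of order $\le2$. So for large $L$ the error bound and all conclusions of Step 1 hold for $(\psi^\flat,n^\flat)$.

\step{Step 3: Exact regularity and large times} By \eqref{conv} and the choice of $\delta$, there is $t_0\le t_1/2$ such that $|\psi^\flat-e^{i\alpha}\lambda W|\le2$ and $|n^\flat-\lambda^2W^2-\cc|\le2$ for $t\le2t_0$. Let $F_s$ be the Bessel kernel with Fourier transform $(1+|\xi|^2)^{-1-s/2}$. It is real, radial and integrable, and $F_s\in H^{s'}$ if and only if $s'<s$. With $\theta_0=\theta(t/t_0)$ we define, for all $t>0$,
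\[
\boxed{\;\begin{aligned}
\psi_*&=\theta_0\,\psi^\flat+(1-\theta_0)\,\theta(r)e^{i\alpha}\lambda W+\epsilon\,t^Le^{-t}F_{2\nu-c},\\
n_*&=\theta_0\,n^\flat+(1-\theta_0)\big(\lambda^2W^2+\cc\big)+\epsilon\,t^Le^{-t}F_{2\nu-1-c}.
\end{aligned}\;}
\]
Here $\epsilon>0$ is so small that the last term in each line is bounded by $\min(1,t^{-2})$.

For large $L$, the last terms affect neither the error bound for $t\le t_0$ nor Step 1. For $t\ge t_0$ the errors are bounded in $L^2(\R^4)$, uniformly in $t$, and $\partial_tn_*(t)\in L^{4/3}$. This proves (i), (iv) and the energy statement in (ii). The first two terms in each line belong to every $H^s$, which gives the rest of (ii). Finally $(1-\theta(r))\lambda W\le\lambda/(1+\lambda^2/8)\le2$. Hence $|\eta|\le3$ and $|\chi-\cc|\le3\min(1,t^{-2})$ for all $t>0$. Together with \eqref{ccbd} this proves (iii). \qed

\section{The density correction: Proof of Proposition \ref{nogo}}\label{sec:nogo}

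We regard $g$ and $h$ as functions of $(t,R)$, on which $T$ acts as $t\partial_t-pR\partial_R$. Inserting \eqref{form} into the errors gives
\begin{align}
(\Delta_R+W^2)g+h(W+g)+\mu t\big(i(T-p)-\alpha_0\big)(W+g)&=\lambda^{-3}e^{-i\alpha}e_{\psi_*},\label{n1}\\
\Delta_R\big(h-2W\re g-|g|^2\big)-\mu B_1-\mu(T-2p)(T-2p-1)h&=\lambda^{-4}e_{n_*},\label{n2}
\end{align}
with $B_1$ as in \eqref{B1}. At infinity $B_1=128p(2p-1)R^{-4}+O(R^{-6})$, whereas $\Delta_R(W^2)=O(R^{-6})$. These two rational functions are therefore linearly independent on $(0,1)$. So there is a real $\varphi_2\in C_c^\infty(0,1)$ with
\[
\int_0^\infty\varphi_2\,\Delta_R(W^2)\,R^3dR=0,\qquad \int_0^\infty\varphi_2\,B_1\,R^3dR=1 .
\]
Let $\xi$ solve $(R^3W^2\xi')'=2R^3W^2\Delta_R\varphi_2$ with $\xi=0$ for $R\ge1$. By the first condition, $\xi$ is constant near $R=0$. Hence $\varphi_1=W\xi$ is a test function on $\R^4$, and $(\Delta_R+W^2)\varphi_1=2W\Delta_R\varphi_2$.

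Suppose that $\|h\|_{L^2(R\le1)}=o(\mu)$. We pair the real part of \eqref{n1} with $\varphi_1$, pair \eqref{n2} with $\varphi_2$, and add. The contributions of $(\Delta_R+W^2)\re g$ and $-2\Delta_R(W\re g)$ cancel. Next we integrate against $\beta(t/\tau)\,dt/t$, where $0\le\beta\in C_c^\infty(1,2)$ is nonzero, and move all derivatives onto the test functions. The term $-\mu B_1$ gives a fixed negative multiple of $\mu(\tau)$. Every other term is $o(\mu(\tau))$ as $\tau\to0$. This follows from the assumption on $h$, from $|g|^2\lesssim\lambda^{-2}=t^2\mu$, and from $\mu t+\lambda^{-3}=o(\mu)$. We have reached a contradiction.

Finally, suppose that $\chi(t)$ converges in $H^{s_\nu}$. By Sobolev's embedding it converges in $L^{2p}$, so $\|\chi(t)\|_{L^{2p}(r\le1/\lambda)}\to0$. Then
\[
\|h\|_{L^{2p}(R\le1)}=\lambda^{-2+2/p}\|\chi\|_{L^{2p}(r\le1/\lambda)}=o(\mu),
\]
which we have just excluded. \qed

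\begin{thebibliography}{BGHN15}

\bibitem[BGHN15]{BGHN} I. Bejenaru, Z. Guo, S. Herr and K. Nakanishi, \emph{Well-posedness and scattering for the Zakharov system in four dimensions}, Anal. PDE 8 (2015).

\bibitem[CHN23]{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, J. Eur. Math. Soc. 25 (2023).

\bibitem[CN26]{CN} T. Candy and K. Nakanishi, \emph{Scattering for the 4D Zakharov system below the ground state}, arXiv:2606.19634.

\bibitem[GM94]{GM} L. Glangetas and F. Merle, \emph{Existence of self-similar blow-up solutions for Zakharov equation in dimension two. Part I}, Comm. Math. Phys. 160 (1994).

\bibitem[GN21]{GN} Z. Guo and K. Nakanishi, \emph{The Zakharov system in 4D radial energy space below the ground state}, Amer. J. Math. 143 (2021).

\bibitem[Il92]{I} A. M. Il'in, \emph{Matching of asymptotic expansions of solutions of boundary value problems}, Amer. Math. Soc., 1992.

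\bibitem[Ka24]{K1} I. Kadar, \emph{Construction of multi-soliton solutions for the energy critical wave equation in dimension 3}, arXiv:2409.05267.

\bibitem[Ka26]{K2} I. Kadar, \emph{Smooth finite time singularity formation without quantization}, arXiv:2603.14985.

\bibitem[KST08]{KST1} J. Krieger, W. Schlag and D. Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. 171 (2008).

\bibitem[KST09]{KST2} J. Krieger, W. Schlag and D. Tataru, \emph{Slow blow-up solutions for the $H^1(\R^3)$ critical focusing semilinear wave equation}, Duke Math. J. 147 (2009).

\bibitem[KS24a]{KS1} J. Krieger and T. Schmid, \emph{Finite time blow up for the energy critical Zakharov system I: approximate solutions}, arXiv:2407.19971.

\bibitem[KS24b]{KS2} J. Krieger and T. Schmid, \emph{Finite time blow up for the energy critical Zakharov system II: exact solutions}, arXiv:2407.19972.

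\bibitem[Me93]{M} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem[Ol74]{O} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem[OP14]{OP} C. Ortoleva and G. Perelman, \emph{Nondispersive vanishing and blow up at infinity for the energy critical nonlinear Schr\"odinger equation in $\R^3$}, St. Petersburg Math. J. 25 (2014).

\bibitem[Pe14]{P} G. Perelman, \emph{Blow up dynamics for equivariant critical Schr\"odinger maps}, Comm. Math. Phys. 330 (2014).

\bibitem[Yi26]{Y} Y. Yin, \emph{Smooth asymptotically self-similar blow up for the scalar Zakharov system in dimension 3}, arXiv:2611.12052.

\bibitem[Za72]{Z} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP 35 (1972).

\end{thebibliography}

\end{document}
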